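\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Fro}{\mathrm{Fro}}
\newcommand{\mob}{\mathrm{mob}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\TFF}{\operatorname{TFF}}
\newcommand{\ECTFF}{\operatorname{ECTFF}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
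\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}
\title{A nearly sharp threshold for the existence of equichordal tight fusion frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $N$ subspaces of dimension $R$ in a space of dimension $D$ attain the simplex bound, they are called an equichordal tight fusion frame (ECTFF), and they form an optimal Grassmannian packing.
Fickus, Mayo and Watson sorted the triples $(D,N,R)$ into Naimark-spatial orbits, on which $f=DNR-D^2-NR^2$ is constant, and decided existence when $f\leq0$.
For each $N\geq5$, this leaves infinitely many orbits.
We prove that a real ECTFF exists whenever $f\geq N^2(\log N)^C$, where $C$ is an absolute constant.
No divisibility condition is needed.
The threshold is best possible up to its logarithmic factor, since existence can fail when $f=(\frac14-o(1))N^2$.
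In particular, for each $N$, only finitely many orbits contain a tight fusion frame but no real ECTFF.
It also follows that the chordal packing problem in the real Grassmannian is solved by the simplex bound whenever $R\leq D/2$ and $N\geq 5$ lies between $2D/R$ and $RD/\operatorname{polylog}D$.
The proof is probabilistic: we build a random tight fusion frame from many nearly independent parts, and use the parts to cancel each other's errors exactly.
\end{abstract}

\begin{keyword}
simplex bound \sep tight fusion frame \sep equichordal \sep probabilistic method
\MSC[2020] 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $P_1,\dotsc,P_N$ be the orthogonal projections onto $N>1$ subspaces of dimension $R$ in a real or complex Hilbert space of dimension $D$.
The squared \textit{chordal distance} between two of these subspaces is $R-\Tr(P_iP_k)$.
Conway, Hardin and Sloane~\cite{CHS} asked how large the least of these distances can be, and proved the \textit{simplex bound}
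\begin{equation}
\label{eq.simplex}
\min_{i\neq k}\,[R-\Tr(P_iP_k)]\leq\tfrac{N}{N-1}\tfrac{R(D-R)}{D}.
\end{equation}
Equality holds precisely when two things happen: the subspaces form a \textit{tight fusion frame} (TFF), meaning $\sum_iP_i$ is a multiple of the identity, and they are \textit{equichordal}, meaning all their pairwise distances agree.
We write $\TFF(D,N,R)$ for an arrangement with the first property and $\ECTFF(D,N,R)$ for one with both.

Fickus, Mayo and Watson~\cite{FMW} organized the existence problem for ECTFFs around the Naimark and spatial complements, which replace $(D,N,R)$ by $(NR-D,N,R)$ and $(D,N,D-R)$, respectively.
Both preserve
\begin{equation*}
f(D,N,R):=DNR-D^2-NR^2.
\end{equation*}
Their main theorem says that repeated complements reduce a TFF with $f<0$ to a trivial one, and reduce a TFF with $f\geq0$ to one whose parameters are \textit{minimal}:
\begin{equation}
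\label{eq.minimal}
0<\tfrac{2D}{N}\leq R\leq\tfrac D2.
\end{equation}
They went on to decide existence whenever $f\leq 0$.
When $f>0$, their theorem selects one triple from each orbit but does not say whether an ECTFF with those parameters exists.

That question has been approached one family at a time.
Block designs give ECTFFs for which $NR/D$ is an integer~\cite{Zauner}.
Divisible difference sets~\cite{King}, difference families~\cite{FMW} and filter banks~\cite{BFJM} give ECTFFs for which $D/R$ is an integer.
Further families come from finite groups~\cite{CHRSS,FIJM1,FIJM2}, and a nonconstructive theorem of Benoist yields a complex $\ECTFF(N-1,N,2)$ for every odd $N\geq3$~\cite{FI}.
See~\cite{FMW} for a catalog, and~\cite{BFJM} for recent references on this largely open problem.
The work closest to ours in spirit is that of Cohn, Kumar and Minton~\cite{CKM}.
They observed that many real ECTFFs seem to exist simply because there are more unknowns than equations; modulo isometries, the excess is $f+1-\frac12N(N-3)$.
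They confirmed this by computer for many triples with $D\leq8$.

We show that this parameter count gives a valid sufficient condition in all dimensions, up to logarithmic factors.
Namely, there is an absolute constant $C$ such that
\begin{equation}
\label{eq.main}
f(D,N,R)\geq N^2(\log N)^C
\quad\Longrightarrow\quad
\text{a real $\ECTFF(D,N,R)$ exists.}
\end{equation}
The exponent $2$ cannot be lowered, even for complex ECTFFs.
For each $N$, \eqref{eq.main} leaves only finitely many orbits undecided.
To our knowledge, this finiteness was not previously known for any $N\geq5$.

Several of our tools are borrowed.
Our initial frames are variants of \textit{spectral tetris}~\cite{CFMWZ,CFHWZ}.
Shrinking an error geometrically with fresh batches of randomness is Gross's \textit{golfing scheme}~\cite{Gross}.
Reserving part of a structure to remove a final small error is the absorption idea from combinatorics~\cite{RRS}, and as in~\cite{CKM}, the passage to an exact solution is a quantitative inverse function argument.
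The main new ingredient is a random perturbation of a TFF that preserves tightness and moves all of its pairwise distances, on average, in any prescribed admissible direction (Theorem~\ref{thm.steering}).

Section~2 fixes notation and states the known results that we use.
Section~3 treats each fixed $N$ by an elementary argument (Theorem~\ref{thm.fixed N}).
Section~4 obtains a bound that is uniform over large $N$ (Theorem~\ref{thm.large N}).
In Section~5 we combine the two to prove~\eqref{eq.main} and its near optimality; see Theorem~\ref{thm.main} and Corollaries~\ref{cor.orbits} and~\ref{cor.packing}.

\section{Preliminaries}

Throughout, $D$, $N$ and $R$ are positive integers with $N>1$, and
\begin{equation*}
K:=\tfrac DR,\qquad A:=\tfrac{NR}D=\tfrac NK,\qquad\Lambda:=\log(ND).
\end{equation*}
The projections of a $\TFF(D,N,R)$ sum to $AI$, and~\eqref{eq.minimal} says that $K\geq2$ and $A\geq2$.
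We write $[N]:=\{1,\dotsc,N\}$, $\delta_c$ for a standard basis vector, $\one$ for the all-ones vector, $\norm{\cdot}_2$ for the operator norm, and $\ip{X}{Y}:=\Tr(X^\rmT Y)$.
The following is contained in Theorems~3.3, 3.5, 3.6 and~5.1 of~\cite{FMW}.

\begin{theorem}[\cite{FMW}]
\label{thm.FMW}
If $f(D,N,R)<0$ and a $\TFF(D,N,R)$ exists, then a real $\ECTFF(D,N,R)$ exists.
If $f(D,N,R)=0$, then $(D,N,R)=(2R,4,R)$.
If $f(D,N,R)>0$, then $N\geq5$, a real $\TFF(D,N,R)$ exists, the orbit of $(D,N,R)$ contains exactly one minimal triple $(D_0,N,R_0)$, and a real $\ECTFF(D,N,R)$ exists if and only if a real $\ECTFF(D_0,N,R_0)$ does.
\end{theorem}

We also use \textit{Gerzon's bound}: an $\ECTFF(D,N,R)$ with $R<D$ has $N\leq D^2$, and has $N\leq\frac12D(D+1)$ if it is real~\cite[Section~2]{FMW}.

The \textit{overlap matrix} of $P_1,\dotsc,P_N$ is $\Gamma:=(\Tr(P_iP_k))_{i,k}$.
Let $\calW$ be the space of real symmetric $N\times N$ matrices with zero diagonal and zero row sums, and let $\pi$ be the orthogonal projection onto it.
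The overlap matrix of a TFF has diagonal entries $R$ and row sums $AR$.
Hence the overlap matrices of two TFFs with the same parameters differ by a member of $\calW$, and
\begin{equation*}
\text{a TFF is equichordal if and only if }\pi(\Gamma)=0.
\end{equation*}
Permuting the indices makes $\calW$ a representation of the symmetric group.
For $N\geq4$ it is the Specht module of shape $(N-2,2)$, which is nontrivial and irreducible of dimension $\frac12N(N-3)$~\cite{James}.
So a random member of $\calW$ with a permutation-invariant law has mean zero, and a self-adjoint map on $\calW$ that commutes with permutations is scalar.

We write $x\lesssim y$ if $x\leq Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$.
For a nonnegative, possibly random, quantity $X$ and a number $b$, we write $X\prec b$ if for every integer $p\geq1$ there is a constant $C_p$, depending only on $p$, such that
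\begin{equation*}
\norm{X}_{L^{p\Lambda}}\leq\Lambda^{C_p}b.
\end{equation*}
We only use this when $\Lambda\geq16$, so it absorbs absolute constants.
Such bounds may be added and, by H\"older's inequality, multiplied.
A bound that holds uniformly for $e^{O(\Lambda)}$ quantities also holds for their maximum.
We need the following standard facts, in which all matrices have size $e^{O(\Lambda)}$.

\begin{enumerate}
\renewcommand{\labelenumi}{(P\arabic{enumi})}
\item
Let $F$ be a smooth function of a Haar-distributed $W\in\SO(d)$, $d\geq3$, and of independent centered Gaussians of variance $\lesssim1/d$.
Then $\norm{F-\bbE F}_{L^q}\lesssim\sqrt{q/d}\,\norm{\,\abs{\nabla F}\,}_{L^q}$ for $q\geq2$, where the gradient is taken in the Frobenius metric.
This follows from the logarithmic Sobolev inequality~\cite[Chapter~5]{Meckes} by~\cite{AS}.
\item
If $Y_s$ are independent positive semidefinite matrices with $\norm{\sum_s\bbE Y_s}_2\prec b$ and $\max_s\norm{Y_s}_2\prec b$, then $\norm{\sum_sY_s}_2\prec b$~\cite[Theorem~A.1]{CGT}.
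\item
If $Y_s$ are independent centered symmetric $h\times h$ matrices with $\norm{Y_s}_2\leq b$ and $\norm{\sum_s\bbE Y_s^2}_2\leq b^2$, then $\bbP(\norm{\sum_sY_s}_2>ub)\leq2he^{-u/3}$ for $u\geq1$~\cite{Tropp}.
\item
If $H$ is a centered Gaussian $h\times d$ matrix whose covariance operator has norm at most $b^2$, then $\bbP(\norm{H}_2>b(\sqrt h+\sqrt d+u))\leq e^{-u^2/2}$.
See~\cite{DS} for independent entries; Jensen's inequality and Gaussian concentration give the general case.
\item
If $Y_s$ are independent centered matrices, then $\bbE\norm{\sum_sY_s}_2^2\lesssim\Lambda\sum_s\bbE\norm{Y_s}_2^2$.
This is the type~$2$ inequality for Schatten classes~\cite{TJ}.
\end{enumerate}

\begin{lemma}
\label{lem.concentration}
Let $\Omega$ and $\Omega'$ be smooth mean-zero $d\times d$ matrix functions of the variables in {\rm(P1)}, whose local Lipschitz constants in the Frobenius norm are $\prec1$ and $\prec\alpha$, respectively.
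For any fixed rank-$r$ projection $Q$ and any fixed matrix $Z$,
\begin{equation*}
\abs{\ip{Z}{\Omega'Q\Omega^\rmT}-\bbE\ip{Z}{\Omega'Q\Omega^\rmT}}\prec\alpha\tfrac{\sqrt r}{d}\norm{Z}_\Fro.
\end{equation*}
In particular, if $W$ is Haar distributed and $Z$ is positive semidefinite, then $\ip{Z}{WQW^\rmT}\prec\frac rd\Tr(Z)$.
\end{lemma}

\begin{proof}
Write $Q=\Phi\Phi^\rmT$, where $\Phi$ has $r$ orthonormal columns.
Applying (P1) to each entry of $Z\Omega\Phi$ gives $\norm{Z\Omega Q}_\Fro\prec\sqrt{r/d}\,\norm{Z}_\Fro$.
Likewise $\norm{Z^\rmT\Omega'Q}_\Fro\prec\alpha\sqrt{r/d}\,\norm{Z}_\Fro$.
By the product rule, the gradient of $\ip{Z}{\Omega'Q\Omega^\rmT}$ has norm $\prec\alpha\sqrt{r/d}\,\norm{Z}_\Fro$.
Now apply (P1) again.
The last claim follows since $\norm{Z}_\Fro\leq\Tr(Z)$.
\end{proof}

\section{Equichordal tight fusion frames with a fixed number of subspaces}

When $N$ is fixed, it is enough to distribute the vectors of a sparse tight frame at random among the $N$ subspaces.
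The resulting errors have order $\sqrt D$, while the number of available local corrections has order $D$.

\begin{theorem}
\label{thm.fixed N}
For each $N\geq5$, a real $\ECTFF(D,N,R)$ exists for all but finitely many minimal triples $(D,N,R)$.
\end{theorem}

\begin{proof}
In this proof, implied constants and $\varepsilon>0$ depend only on $N$.
We have $2\leq A\leq\frac N2$.
Write $A-2=n+\eta$ with $n$ an integer and $\eta\in(-\frac12,\frac12]$.
Then $0\leq n<\frac{N-3}2\leq N-4$.

We first build the frame.
Call $c$ a \textit{site} if it is a multiple of $10$ with $10\leq c\leq D-10$.
For $c\in[D-1]$, let $x_c\in[\frac12,\frac32)$ be congruent to $cA$ modulo $1$, except that next to a site $c$ we put $x_{c\pm1}:=x_c\pm\eta\in[0,2]$.
Put $x_0:=2$, $x_D:=0$, and define the integers $n_c:=A-2+x_{c-1}-x_c$ for $c\in[D]$.
At a site, $n_c=n_{c+1}=n$.
Every other $n_c$ with $1<c<D$ differs from $n+\eta$ or from $n+2\eta$ by less than $1$.
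Since $\eta\geq0$ when $n=0$, it follows that $0\leq n_c\leq n+1\leq N-4$ for $1<c<D$.
Also $0\leq n_1,n_D\leq N-2$.
Take $n_c$ copies of each $\delta_c$, together with
\begin{equation*}
\varphi_c^\pm:=\sqrt{x_c/2}\;\delta_c\pm\sqrt{1-x_c/2}\;\delta_{c+1},\qquad c\in[D-1].
\end{equation*}
The rank-one projections onto these unit vectors sum to $AI$, so there are $NR$ of them.
We say that $\varphi_{c-1}^\pm$, $\varphi_c^\pm$ and the copies of $\delta_c$ are the vectors \textit{at} $c$.

Next we color the vectors with $[N]$ so that the vectors at any $c$ have distinct colors.
Choose the pair of colors of $\varphi_1^\pm$ uniformly, and choose each later pair uniformly among those disjoint from its predecessor.
Then order each pair, and color the copies of each $\delta_c$, uniformly among the allowed choices.
Each color class is orthonormal.
Let $P_i$ project onto the span of class $i$, and let $\Gamma$ be the overlap matrix.
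The law of the coloring is permutation invariant.
Any two vertices of the Petersen graph are joined by a walk of length $4$, so all four-step transition probabilities of our Markov chain of pairs are positive, and it mixes exponentially fast.
Thus a sum over $c$ of bounded functions of the colors near $c$ has variance $O(D)$.

Group the sites into disjoint pairs $(c,c+10)$.
Such a pair is a \textit{switch of type $(i,k)$} if $u:=\varphi_c^+$ has color $i$, $u':=\varphi_{c+10}^+$ has color $k$, no vector at $c$ or $c+1$ has color $k$, and no vector at $c+10$ or $c+11$ has color $i$.
Rotating $u$ and $u'$ through an angle $\vartheta$ in their plane then keeps each class orthonormal and preserves $\sum_lP_l$.
It adds $\sin^2\vartheta\cdot\xi$ to $\Gamma$, where $\xi$ is the symmetric matrix with
\begin{equation*}
\xi_{il}=-\xi_{kl}=\norm{P_lu'}^2-\norm{P_lu}^2\qquad(l\neq i,k)
\end{equation*}
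and no other nonzero entries up to symmetry.
Both $\norm{P_lu}^2$ and $\norm{P_lu'}^2$ sum to $A-1$ over $l\neq i,k$, so $\xi\in\calW$.
The planes of distinct switches are orthogonal, so their effects add.
Put $\xi:=0$ for a pair of sites that is not a switch.

We claim that any pair of sites is, with probability bounded below, a switch of any given type $(i,k)$ with $\norm{\xi}_\Fro\geq\frac18$.
Give $\varphi_c^+$ the color $i$ and $\varphi_c^-$ a second color.
Let $\varphi_{c-1}^\pm$ and $\varphi_{c+1}^\pm$ share two more colors, and let the copies of $\delta_c$ and $\delta_{c+1}$ share $n$ more.
This uses $n+4<N$ colors, so we can avoid $k$.
The color of $\varphi_c^-$ contributes $(x_c-1)^2\leq\frac14$ to the sum $A-1\geq1$ above.
Hence some $l\neq i,k$ has $\norm{P_lu}^2\geq\frac38$: if $n=0$ only two other colors contribute, and if $n\geq1$ a color of $\delta_c$ contributes $1$.
Use the same kind of pattern at $c+10$, with $i$ and $k$ exchanged and with $\varphi_{c+10}^-$ colored $l$.
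Then $\norm{P_lu'}^2\leq\frac14$.
The two patterns occur together with probability bounded below, which proves the claim.

For a unit vector $X\in\calW$, irreducibility gives $\bbE\ip{X}{\xi}=0$ and $\bbE\ip{X}{\xi}^2=\bbE\norm{\xi}_\Fro^2/\dim\calW$.
As $\xi$ is bounded, the mean of the positive part $\ip{X}{\xi}_+$ is bounded below.
By Chebyshev's inequality and a finite net of the unit sphere of $\calW$, for large $D$ some coloring has all of the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item each class has $R+O(\sqrt D)$ members, and $\norm{\pi(\Gamma)}_\Fro=O(\sqrt D)$;
\item there are at least $\varepsilon D$ switches of each type;
\item $\sum_\xi\ip{X}{\xi}_+\geq\varepsilon D$ for every unit vector $X\in\calW$.
\end{enumerate}
At a switch of type $(i,k)$ we may recolor $u$ from $i$ to $k$.
Spending $O(\sqrt D)$ switches in this way gives every class $R$ members.
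We now have a TFF, still with $\norm{\pi(\Gamma)}_\Fro=O(\sqrt D)$.
The unspent switches can add to $\Gamma$ any member of the compact convex set $\sum_\xi[0,1]\xi$.
Its support function is $\sum_\xi\ip{X}{\xi}_+\geq\varepsilon D-O(\sqrt D)$ on the unit sphere of $\calW$, so it contains $-\pi(\Gamma)$ when $D$ is large.
\end{proof}

\section{Equichordal tight fusion frames from random rotations}

The switches above provide only $O(D)$ free parameters for $\frac12N(N-3)$ equations.
To prove~\eqref{eq.main} we must use nearly all of the roughly $NRD$ parameters of a TFF.
In this section $(D,N,R)$ is minimal, $N\geq10^7$, and $J$ is a positive integer such that
\begin{equation}
\label{eq.w}
w:=R/J\geq\max\{\sqrt A,\Lambda^4\}.
\end{equation}
We choose $J$ in Section~4.4; no implied constant depends on it.
We measure $N\times N$ matrices by
\begin{equation*}
\norm{X}_*:=\max\Bigl\{K\max_{i,k}\abs{X_{ik}},\ \sqrt K\max_i\norm{X\delta_i},\ \sqrt K\max_i\norm{X^\rmT\delta_i},\ \norm{X}_2\Bigr\}.
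\end{equation*}
From the definition, the Cauchy--Schwarz inequality and $1\leq K\leq N$,
\begin{equation}
\label{eq.norm}
\norm{XY}_*\leq\norm{X}_*\norm{Y}_*,\qquad
\norm{X}_*\leq K\norm{X}_2,\qquad
\norm{X}_*\leq N\max_{i,k}\abs{X_{ik}}.
\end{equation}
Multiplying by a diagonal matrix scales this norm by at most that matrix's operator norm.
Erasing the diagonal blocks of any partition of $[N]$ at most doubles it.
If $X$ is symmetric with zero diagonal, then $\pi(X)$ is the off-diagonal part of $X-u\one^\rmT-\one u^\rmT$, where $(N-2)u=X\one-\frac{\one^\rmT X\one}{2N-2}\one$.
Since $\norm{\frac1N\one\one^\rmT}_*\leq1$, we get $\norm{\pi(X)}_*\lesssim\norm{X}_*$ for all symmetric $X$.
Finally, $\norm{X}_*$ is the operator norm of a block-diagonal matrix of size $O(N^2)$ that depends linearly on $X$, so (P5) holds for $\norm{\cdot}_*$.

\subsection{Decomposing a diagonal matrix into projections}

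\begin{lemma}
\label{lem.fill}
Let $T=\operatorname{diag}(t_1,\dotsc,t_d)$, where $d\leq D+1$, $0\leq t_c\leq a\leq10^5$, and any $u$ consecutive entries sum to at least $\frac32u-5$.
Let $\calI\subseteq[N]$ have $m\geq\frac32a+1000$ members, and let $r_i\in\{r,r+1,r+2\}$ for $i\in\calI$, where $r\geq20$ is an integer and $\sum_ir_i=\Tr(T)$.
Then $T=\sum_{i\in\calI}Q_i$ for real projections $Q_i$ of rank $r_i$ such that
\begin{equation*}
\Tr(Q_iQ_k)\prec\tfrac rm\quad(i\neq k),\qquad (Q_i)_{cc}\prec\tfrac1m.
\end{equation*}
If $t_d<1$ and $\calL,\calL'$ are disjoint subsets of $\calI$ of size $\lfloor m/10\rfloor$, we may also require that $Q_i\delta_1=0$ for $i\in\calL$ and $Q_i\delta_d=0$ for $i\notin\calL'$.
\end{lemma}

\begin{proof}
Lay intervals of lengths $t_1,\dotsc,t_d$ end to end, and cut their union $[0,\Tr(T)]$ into segments with integer lengths in $[20,40)$.
A segment of length $\ell$ overlaps at most $\frac23(\ell+5)+2\leq\ell$ intervals in positive length.
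The overlap lengths thus form a diagonal positive semidefinite matrix of trace $\ell$ and rank at most $\ell$.
By the Schur--Horn theorem, such a matrix is a sum of $\ell$ real rank-one projections; see also~\cite{Fillmore}.
Listing these segment by segment gives unit vectors $\varphi_s$ with $\sum_s\varphi_s\varphi_s^\rmT=T$.
Two of them have disjoint supports if $\abs{s-s'}\geq a+80$.
Only the first $a+40$ can involve $\delta_1$, and if $t_d<1$, only the last $40$ can involve $\delta_d$.

Identify $\calI$ with $[m]$ in any way, and write the word $12\dotsm m$ in $r+2$ consecutive rounds.
Delete $r+2-r_i$ copies of the letter $i$, taking them from the two rounds in $\{2,\dotsc,21\}$ that are congruent to $i$ modulo $10$.
Assign $\varphi_s$ to the $s$th remaining letter.
Let $b:=\lceil\frac{10}9(a+82)\rceil\leq m$.
Any $b$ consecutive letters suffer at most $\frac b{10}+2$ deletions, so letters that began at distance at least $b$ receive orthogonal vectors.
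Hence the vectors assigned to $i$ define a projection $Q_i$ of rank $r_i$, and $Q_iQ_k=0$ whenever $i$ and $k$ have cyclic distance at least $b$ modulo $m$.

Partition $[m]$ into \textit{bundles} of letters at pairwise cyclic distance at least $b$, as follows.
If $m\leq10^6$, use singletons.
Otherwise use $10^6$ bundles whose sizes differ by at most one.
These exist since $2b<10^6$ and, by the Hajnal--Szemer\'edi theorem~\cite{HS}, a graph of maximum degree less than $s$ has a proper $s$-coloring whose class sizes differ by at most one.
The projections in a bundle are mutually orthogonal and together have rank $\gtrsim rm$.
Conjugate them by a Haar rotation of the sum of their ranges, independently for each bundle.
This preserves $\sum_iQ_i$, and by Lemma~\ref{lem.concentration} some outcome satisfies all the stated bounds.

For the last claim, note that the bundles do not depend on the ranks, and have size at most $s_0:=\max\{1,2m/10^6\}$.
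The first and last rounds are complete.
So a fixed set of at most $(a+40)s_0\leq\frac45m$ letters can involve $\delta_1$, and a fixed set of at most $40s_0\leq\lfloor m/10\rfloor$ letters can involve $\delta_d$.
Choose the identification of $\calI$ with $[m]$ so that $\calL'$ contains the second set and $\calL$ avoids the first.
\end{proof}

\subsection{A random tight fusion frame}

Split the coordinates of $\bbR^D$ into consecutive blocks $\calH_1,\dotsc,\calH_J$ of dimensions $d_j$, with $\abs{d_j-Kw}<1$.
Let $e_j$ be the first standard basis vector of $\calH_j$, and let $e_{J+1}$ be a dummy coordinate.
Since $Ad_j$ need not be an integer, neighboring blocks will have to interact.
For $0\leq j\leq J$, define $\beta_j\in[0,1)$ and integers $\rho_j$ and $0\leq\nu_j<N$ by
\begin{equation*}
A(d_1+\dotsb+d_j)+\beta_j=N\rho_j+\nu_j.
\end{equation*}
Let $\calE_j$ be independent uniformly random $\nu_j$-element subsets of $[N]$, and for $j\in[J]$ put
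\begin{equation*}
T_j:=AI_{\calH_j}-\beta_{j-1}e_je_j^\rmT+\beta_je_{j+1}e_{j+1}^\rmT,
\qquad
r_{i,j}:=\rho_j-\rho_{j-1}+1_{\calE_j}(i)-1_{\calE_{j-1}}(i).
\end{equation*}
Then $\sum_jT_j=AI$, $\sum_jr_{i,j}=R$ and $\sum_ir_{i,j}=\Tr(T_j)$.
For each $j$, the ranks $r_{i,j}$ lie among three consecutive integers and are within $3$ of $w$.

\textit{Cell} $j$ will be a decomposition $T_j=\sum_{i\in[N]}Q_i$ into projections of ranks $r_i=r_{i,j}$.
To build it, we partition $[N]$ into $2g$ \textit{regular pieces} of size $m$ and one \textit{special piece} of size $m_0=N-2gm$.
The numbers $m$ and $g$, given below, depend only on $N$ and $K$.
For even $j$, let $\calL_j$ be independent uniformly random subsets of $[N]$ of size $\lfloor m_0/10\rfloor$.
For odd $j$, choose $\calL_j$ uniformly among sets of that size that avoid $\calL_{j-1}\cup\calL_{j+1}$.
The special piece of cell $j$ is required to contain $\calL_{j-1}\cup\calL_j$.
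The regular pieces will live on a subspace $\calV$ of $\calH_j$.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
If $A\geq4\cdot10^4$, let $m:=\lceil10^4K\rceil$, choose $g\geq1$ so that $m\leq m_0<3m$, and let $\calV:=\calH_j$.
For each regular piece, apply Lemma~\ref{lem.fill} to the multiple of $I_\calV$ with the correct trace.
What remains of $T_j$ has the same form as $T_j$, with a different scalar in place of $A$.
By comparing traces, the scalar belonging to any piece of size $m'$ is within one percent of $m'/K$.
It thus lies between $9900$ and $\min\{10^5,0.505m'\}$, so the hypotheses of the lemma hold for every piece.
\item
If $A<4\cdot10^4$, then $K>250$ and $K\asymp N$.
Let $m:=\lfloor K/20\rfloor$ and $g:=1$.
Form the two regular pieces from indices outside $\calL_{j-1}\cup\calL_j$ that all have the same rank $r$; at least $4N/15$ such indices are available.
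Let $\calV$ be spanned by coordinates $4,8,\dotsc,4mr$ of $\calH_j$, and let each regular piece split $I_\calV$ into coordinate projections.
Any $u$ consecutive diagonal entries of the remainder $T_j-2I_\calV$ sum to at least $2u-2\lceil u/4\rceil-3\geq\frac32u-5$, and $m_0\geq0.95N\geq\frac32A+1000$.
\end{enumerate}
In both cases, decompose the remainder over the special piece by Lemma~\ref{lem.fill}, with $\calL=\calL_{j-1}$ and $\calL'=\calL_j$.
Call $g$ of the regular pieces \textit{mobile}, and call the other $g$ \textit{reference} pieces.
In each cell, make all unspecified choices by a fixed rule after giving $[N]$ an independent uniformly random order.
We call the resulting data the \textit{skeleton}.
Its law is permutation invariant.

Now choose a rotation $\Omega\in\SO(\calV)$ for each regular piece of each cell.
Put $P_i:=\Omega Q_i\Omega^\rmT$ on that piece, and $P_i:=Q_i$ on the special piece.
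We write $P_i^{(j)}$ when the cell must be named.
Cells $j$ and $j+1$ share only the coordinate $e_{j+1}$, which is annihilated by $P_i^{(j)}$ if $i\notin\calL_j$ and by $P_i^{(j+1)}$ if $i\in\calL_j$.
Therefore, \textit{for every choice of rotations, the matrices $\sum_jP_i^{(j)}$ are the projections of a real $\TFF(D,N,R)$.}
Its overlap matrix is
\begin{equation}
\label{eq.Gamma}
\Gamma=\sum_{j=1}^J\bigl(\Gamma_j+a_jb_j^\rmT+b_ja_j^\rmT\bigr),
\qquad
a_j(i):=\norm{P_i^{(j)}e_{j+1}}^2,\quad b_j(i):=\norm{P_i^{(j+1)}e_{j+1}}^2,
\end{equation}
where $\Gamma_j$ is the overlap matrix of cell $j$ and $a_J=b_J=0$.
Let $E_j$ be the image under $\pi$ of the $j$th summand.

We collect some notation and facts about a single cell.
Let $d:=\dim\calV$.
Then $d\asymp Kw$, $d\geq w$, $r_i\leq0.6d$ and $gm\asymp N$.
Every piece has $\asymp K$ members, and the sum of its projections has norm $\lesssim1$.
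The overlap matrix of a piece is nonnegative with row sums $\lesssim w$, and so has norm $\lesssim w$.
For a symmetric matrix $X$ let $\tilde X:=X-\frac1d\ip{X}{I_\calV}I_\calV$.
For $i,k$ in the same piece let $G_{ik}:=\ip{\tilde Q_i}{\tilde Q_k}=\ip{\tilde P_i}{\tilde P_k}$, and otherwise let $G_{ik}:=0$.
Then
\begin{equation}
\label{eq.G}
\norm{G}_2\lesssim w,\qquad\abs{G_{ik}}\prec w/K\quad(i\neq k).
\end{equation}
Let $G_\mob$ and $G_\rf$ be the parts of $G$ belonging to the mobile and reference pieces.
Each regular piece sums to a multiple of $I_\calV$, so $G_\mob\one=G_\rf\one=0$.

Split the coordinates of $\calV$, in order, as $\calV_0\oplus\calV_1\oplus\calV_2$, where $\dim\calV_0\in\{1,2\}$ and $\dim\calV_1=\dim\calV_2=:h$.
Note that $e_j\perp\calV_1\oplus\calV_2$.
Let $S_k$ be the traceless part of the compression of $P_k$ to $\calV_2$.
Let $\Sigma_{ik}:=\ip{S_i}{S_k}$ if $i$ is in a reference piece and $k$ is not in a mobile piece, and let $\Sigma_{ik}:=0$ otherwise.
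We use two criteria, both consequences of $w^2\geq A$.

\begin{enumerate}
\renewcommand{\labelenumi}{(C\arabic{enumi})}
\item
If $\norm{X}_2\prec b$, and the entries of $X$ have size $\prec b/K$ within pieces and $\prec b/(Kw)$ between pieces, then $\norm{X}_*\prec b$.
Indeed, each row and column has squared norm $\prec b^2/K+Nb^2/(Kw)^2\lesssim b^2/K$.
\item
Let $X_i$ be random matrices on $\calV$, indexed by the members of some regular pieces and independent from piece to piece.
Suppose that $\abs{\ip{X_i}{Z}}\prec\alpha\frac{\sqrt w}d\norm{Z}_\Fro$ for each fixed $Z$, and that the Gram matrix of each piece has norm $\prec\alpha^2w$.
Then the whole Gram matrix has norm $\prec\alpha^2w$.
Indeed, this norm equals that of the operator $\sum_i\ip{X_i}{\cdot\,}X_i$, whose mean has norm $\prec\alpha^2Nw/d^2\lesssim\alpha^2w$, and (P2) applies with one summand per piece.
\end{enumerate}
Call a matrix \textit{tame} if its diagonal entries have size $\lesssim w$ and its off-diagonal part has $\norm{\cdot}_*\prec w$.
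By~\eqref{eq.G} and (C1), $G$ is tame.

\begin{lemma}
\label{lem.base}
If the rotations are independent and Haar distributed, then in each cell both $\Sigma$ and the Gram matrix of $(\tilde P_i)_{i\in[N]}$ are tame.
Moreover, $\bbE E_j=0$ and $\norm{E_j}_*\prec w$.
\end{lemma}

\begin{proof}
Permutation invariance gives $\bbE E_j=0$.
For the rest, condition on the skeleton.
If $i$ is in a regular piece, then $\tilde P_i$ has mean zero, and Lemma~\ref{lem.concentration} gives $\abs{\ip{\tilde P_i}{Z}}\prec\frac{\sqrt w}d\norm{Z}_\Fro$.
Hence $\abs{\ip{\tilde P_i}{\tilde P_k}}\prec w/d\lesssim1/K$ between pieces.
By~\eqref{eq.G} and (C2), the Gram matrix of $(\tilde P_i)$ has norm $\prec w$, so it is tame by (C1).

The map $\tilde P_k\mapsto S_k$ is an orthogonal projection.
So in the same way, $\norm{\Sigma}_2\prec w$ and $\abs{\Sigma_{ik}}\prec1/K$ between pieces.
Let $i\neq k$ lie in one reference piece, and write $Q_i=\Phi_i\Phi_i^\rmT$ with $\Phi_i$ an isometry.
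Then $\Sigma_{ik}=\norm{\Phi_i^\rmT\Omega^\rmT I_{\calV_2}\Omega\Phi_k}_\Fro^2+O(w^2/d)$.
By (P1), each entry of the matrix in this norm is within $\prec d^{-1/2}$ of the corresponding entry of $\frac hd\Phi_i^\rmT\Phi_k$.
Thus $\abs{\Sigma_{ik}}\prec w/K$, and $\Sigma$ is tame.

The matrix $\Gamma_j$ is the Gram matrix of $(\tilde P_i)$ plus $\frac1dvv^\rmT$, where $v_i:=\ip{P_i}{I_\calV}$.
The map $\pi$ annihilates diagonal matrices and those of the form $u\one^\rmT+\one u^\rmT$.
In case (i), $v_i=w+O(1)$, so we may replace $v$ by $v-w\one$, and~\eqref{eq.norm} gives $\norm{\pi(\frac1dvv^\rmT)}_*\lesssim N/d\lesssim w$.
In case (ii), it directly gives $\norm{\frac1dvv^\rmT}_*\lesssim Nw^2/d\lesssim w$.
Finally, the entries of $a_j$ and $b_j$ are $\prec1/K$ by Lemmas~\ref{lem.concentration} and~\ref{lem.fill}, and $a_j$ is supported on one piece.
So $\norm{a_jb_j^\rmT}_*\leq K\norm{a_j}\norm{b_j}\prec\sqrt A\leq w$.
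\end{proof}

\subsection{Steering the overlaps of one cell}

Fix a cell, and give its reference pieces independent Haar rotations.
We now let the mobile rotations depend on a \textit{control} $Y\in\calW$, so that $P_i$ is attracted to $P_k$ in proportion to $Y_{ik}$.
They are designed so that the mean displacement of $P_i$ is linear in $Y$, apart from a negligible error.

Fix real smooth compactly supported functions $\chi$ and $\psi$ on $\bbR$, with $\psi$ odd, such that $\chi(x)=\sqrt{1+x}$ and $\psi(x)=\arcsin x$ for $\abs{x}\leq\frac12$.
For an $h\times h$ matrix $B$, let $U(B)\in\SO(\calV)$ be the identity on $\calV_0$, and on $\calV_1\oplus\calV_2$ let
\begin{equation*}
U(B):=\exp\bigl(\mathrm{i}\psi(-\mathrm{i}\hat B)\bigr),
\qquad
\hat B:=\begin{bmatrix}0&-B^\rmT\\B&0\end{bmatrix}.
\end{equation*}
The exponent is real and skew-symmetric because $\psi$ is odd.
The block $U_{21}$ is an odd function of $B$.
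If $\norm{B}_2\leq\frac12$, then $U(B)=\hat B+(I+\hat B^2)^{1/2}$ on $\calV_1\oplus\calV_2$, and so $U_{21}=B$.
For $O\in\SO(\calV_1)$, extended by the identity, $U(BO^\rmT)=OU(B)O^\rmT$.
By Fourier inversion and Duhamel's formula, a fixed smooth compactly supported function of a Hermitian matrix has a first derivative that is bounded in both the operator and Frobenius norms, uniformly in the dimension.
Its second derivative in directions $X,X'$ has Frobenius norm $\lesssim\norm{X}_2\norm{X'}_\Fro$.
These bounds apply to $\chi$ and to $e^{\mathrm{i}\psi}-1$, hence to $U$.

For each mobile piece $\calI$, independently choose a Haar matrix $W\in\SO(\calV)$, with row blocks $W_0,W_1,W_2$, and an $h\times d$ matrix $H_0$ of independent centered Gaussians with variance $\sigma^2:=1/(400d)$.
Define
\begin{equation*}
C_i:=K\sum_{k\text{ reference}}Y_{ik}S_k,
\qquad
\calC(X):=\sum_{i\in\calI}C_iX\tilde Q_i,
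\end{equation*}
so that $\calC$ is a self-adjoint operator on $h\times d$ matrices.
The rotation of this piece is
\begin{equation*}
\Omega:=U(B)W,\qquad\text{where}\quad B:=HW_1^\rmT,\quad H:=\chi(\calC)H_0.
\end{equation*}
When $Y=0$, the matrix $B=H_0W_1^\rmT$ is independent of $W$, so $\Omega$ is Haar distributed and Lemma~\ref{lem.base} applies.
Since $U(B)$ fixes $\calV_0$, controls do not affect the vectors $a_j,b_j$ in~\eqref{eq.Gamma}.
Hence, if each cell $j$ is given a control $Y_j$, the resulting TFF has
\begin{equation}
\label{eq.additive}
\pi(\Gamma)=\sum_{j=1}^JE_j+\sum_{j=1}^J\Delta_j(Y_j).
\end{equation}
Here and below $E_j$ is evaluated at zero controls, and $\Delta_j(Y)\in\calW$ is the change in $\Gamma_j$ caused by $Y$.

\begin{theorem}
\label{thm.steering}
For each $j$ there is a nonrandom $\kappa_j\asymp w$ such that, for every fixed $Y\in\calW$ with $\tau:=\norm{Y}_*\leq\Lambda^{-4}$,
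\begin{equation*}
\norm{\Delta_j(Y)}_*\prec\tau w,
\qquad
\norm{\bbE\Delta_j(Y)-\kappa_jY}_*\prec(\tau+\tfrac1D)\tau w.
\end{equation*}
\end{theorem}

\begin{proof}
We use the control $tY$ for $t\in[0,1]$, and write a dot for the derivative in $t$.
The symbols $C_i$ and $\calC$ refer to $Y$ itself, so $H=\chi(t\calC)H_0$.
All estimates are uniform in $t$.
Let $\bbE'$ denote expectation conditional on the skeleton and the reference rotations.

\smallskip\noindent\textit{Step 1: the size of the perturbation.}
Let $\alpha:=\max_i\norm{C_i}_2$.
Given the skeleton, $C_i$ is a sum of independent centered matrices, one for each reference piece $\calI'$.
Each has norm $\lesssim K\max_k\abs{Y_{ik}}\leq\tau$.
By rotation invariance its expected square is a scalar matrix, and by~\eqref{eq.G} the trace of that matrix is $\lesssim K^2w\sum_{k\in\calI'}Y_{ik}^2$.
So the expected squares have a sum of norm $\lesssim K\sum_kY_{ik}^2\leq\tau^2$.
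By (P3), $\bbP(\alpha>u\tau)\leq e^{O(\Lambda)-cu}$ for an absolute $c>0$.
Thus $\alpha\prec\tau$.
Since the $Q_i$ are positive semidefinite,
\begin{equation*}
\norm{\calC}_2\leq\alpha\Bigl(\Bigl\|\sum_{i\in\calI}Q_i\Bigr\|_2+\sum_{i\in\calI}\tfrac{r_i}d\Bigr)\lesssim\alpha.
\end{equation*}
The event $\calB$ that $\norm{\calC}_2>\frac12$ for some mobile piece therefore has probability at most $e^{O(\Lambda)-c'\Lambda^4}$, and so $1_\calB\prec e^{-100\Lambda}$.

\smallskip\noindent\textit{Step 2: fluctuations.}
In this step we argue conditionally.
By (P4), $\norm{H}_2\prec1$ and $\norm{\dot H}_2\prec\alpha$, where $\dot H=\calC\chi'(t\calC)H_0$.
The linear maps from $H_0$ to $H$ and to $\dot H$ have norms $\lesssim1$ and $\lesssim\alpha$.
The derivative bounds on $U$ now give $\norm{\dot\Omega}_2\prec\alpha$.
They also show that $\Omega$ and $\dot\Omega$, as functions of $(W,H_0)$, have local Lipschitz constants
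\begin{equation*}
\lesssim1+\norm{H}_2\prec1
\qquad\text{and}\qquad
\lesssim\alpha+\norm{\dot H}_2(1+\norm{H}_2)\prec\alpha,
\end{equation*}
respectively.
We use three symmetries.
Replacing $W_1$ by $OW_1$ for $O\in\SO(\calV_1)$ replaces $\Omega$ by $O\Omega$.
Replacing $H_0$ by $-H_0$ negates $U_{21}$.
Rotating $W_2$ by $\SO(\calV_2)$ leaves $U$ unchanged.
The first and last row blocks of $\Omega$ are $W_0$ and $U_{21}W_1+U_{22}W_2$, so these symmetries give $\bbE'\Omega=0$ for all $t$, and hence $\bbE'\dot\Omega=0$.

Let $X_i:=P_i-\bbE'P_i$, which vanishes unless $i$ is mobile.
Lemma~\ref{lem.concentration} gives
\begin{equation}
\label{eq.fluctuation}
\abs{\ip{X_i}{Z}}\prec\tfrac{\sqrt w}d\norm{Z}_\Fro,
\qquad
\abs{\ip{\dot X_i}{Z}}\prec\alpha\tfrac{\sqrt w}d\norm{Z}_\Fro.
\end{equation}
Within a piece, $\norm{\sum_ic_i\dot P_i}_\Fro\leq2\norm{\dot\Omega}_2\norm{\sum_ic_iQ_i}_\Fro\lesssim\norm{\dot\Omega}_2\sqrt w\,\norm{c}$.
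So by (C2), the Gram matrices of $(X_i)$ and $(\dot X_i)$ have norms $\prec w$ and $\prec\alpha^2w$.
By Step~1, these bounds hold unconditionally with $\tau$ in place of $\alpha$.

\smallskip\noindent\textit{Step 3: conditional means.}
Let $i$ lie in the mobile piece $\calI$.
By the same symmetries, $\bbE'P_i$ is block diagonal and its $\calV_1$ block is scalar.
Its $\calV_0$ block and its trace do not depend on $t$.
It remains to find the $\calV_2$ block.
Let $\Pi:=W_1^\rmT W_1$.
Given $W_1$ and $H_0$, the matrix $W_2$ has mean zero, and $W_2Q_iW_2^\rmT$ has mean $sI$, where
\begin{equation*}
s:=\frac{\ip{I-\Pi}{Q_i}}{d-h}=\frac{r_i}d-\frac{\ip{\Pi}{\tilde Q_i}}{d-h}.
\end{equation*}
Since $U_{22}U_{22}^\rmT=I-U_{21}U_{21}^\rmT$, the $\calV_2$ block of $\bbE'P_i$ is
\begin{equation}
\label{eq.block}
\tfrac{r_i}dI+\bbE'\bigl[U_{21}W_1(Q_i-sI)W_1^\rmT U_{21}^\rmT\bigr].
\end{equation}
Suppose $\calB$ does not occur.
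Then $H$ is independent of $W$ and has covariance $\sigma^2(I+t\calC)$.
By (P4), $\norm{H}_2<\frac12$ outside an event of probability $e^{-d/2}$.
So replacing $U_{21}$ by $B$ changes the derivative of~\eqref{eq.block} by $\prec\alpha de^{-d/4}$ in Frobenius norm.
After this replacement, the expectation in~\eqref{eq.block} is $\bbE'[H\,\Xi(\tilde Q_i)H^\rmT]$, where
\begin{equation*}
\Xi(X):=\bbE'\bigl[\Pi X\Pi+\tfrac1{d-h}\ip{\Pi}{X}\Pi\bigr].
\end{equation*}
The self-adjoint map $\Xi$ commutes with conjugation by $\SO(\calV)$, so it acts on the irreducible space of traceless symmetric matrices as a scalar $\theta$.
Let
\begin{equation*}
\theta':=\frac{h(h+1)-2}{d(d+1)-2}\asymp1
\end{equation*}
be the fraction of the dimension of this space occupied by matrices supported on the range of $\Pi$.
Computing $\ip{X}{\Xi(X)}$ shows that $\theta'\leq\theta\leq2$.
Since $\tilde Q_i$ is traceless, the covariance of $H$ gives
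\begin{equation*}
\bbE'[H\,\Xi(\tilde Q_i)H^\rmT]=tM_i,
\qquad
M_i:=\sigma^2\theta\sum_{k\in\calI}G_{ik}C_k.
\end{equation*}
As $M_i$ is traceless, the derivative of the $\calV_1$ block is within the error already allowed.
On $\calB$ we use the crude bound $\prec\alpha d$ for the Frobenius norms of both $\bbE'\dot P_i$ and $M_i$.
Finally, $d\geq\Lambda^4$, and $\bbE'\tilde P_i=0$ when $t=0$.
Altogether,
\begin{equation}
\label{eq.means}
\norm{\bbE'\dot P_i-M_i}_\Fro\prec\tau e^{-10\Lambda},
\qquad
\norm{\bbE'\tilde P_i-tM_i}_\Fro\prec\tau e^{-10\Lambda}.
\end{equation}
Here $M_i=\sum_kF_{ik}S_k$, where $F:=\sigma^2\theta K\,G_\mob YI_\rf$ and $I_\rf$ projects onto the reference indices.
Since $G$ is tame and $\sigma^2K\asymp1/w$, we have $\norm{F}_*\prec\tau$.

\smallskip\noindent\textit{Step 4: the change in the overlaps.}
Each piece moves rigidly, and $\ip{\dot P_i}{I_\calV}=0$.
So $\dot\Gamma_j=\Theta+\Theta^\rmT$, where $\Theta_{ik}:=\ip{\dot P_i}{\tilde P_k}$ between pieces and $\Theta_{ik}:=0$ within them.
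Write $\Theta=\Theta'+\Theta''$, where between pieces
\begin{equation*}
\Theta'_{ik}:=\ip{\dot X_i}{\tilde P_k}+\ip{\bbE'\dot P_i}{X_k},
\qquad
\Theta''_{ik}:=\ip{\bbE'\dot P_i}{\bbE'\tilde P_k}.
\end{equation*}
By~\eqref{eq.means} and~\eqref{eq.norm}, $\Theta''$ is obtained from $F\Sigma+tF\Sigma F^\rmT$ by erasing the blocks within pieces and adding an error with $\norm{\cdot}_*\prec\tau w/D$.
The term $F\Sigma$ has no such blocks.
Since $\Sigma$ is tame,
\begin{equation}
\label{eq.second order}
\norm{F\Sigma}_*\prec\tau w,\qquad\norm{F\Sigma F^\rmT}_*\prec\tau^2w.
\end{equation}
Distinct pieces are conditionally independent.
So $\bbE'\Theta'=0$, and~\eqref{eq.fluctuation} gives $\abs{\Theta'_{ik}}\prec\tau w/d\lesssim\tau/K$.
The Gram matrix of $(M_i)$ is $F\Sigma F^\rmT$.
Together with Step~2, \eqref{eq.means} and Lemma~\ref{lem.base}, this shows that the Gram matrices of $(\dot X_i)$ and $(\bbE'\dot P_i)$ have norm $\prec\tau^2w$, while those of $(\tilde P_k)$ and $(X_k)$ have norm $\prec w$.
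Thus $\norm{\Theta'}_2\prec\tau w$, and (C1) gives $\norm{\Theta'}_*\prec\tau w$.
Integrating over $t$ proves the first estimate.

For the second, note that $F$ is determined by the skeleton.
Given the skeleton, $\Sigma$ has mean $\theta'G_\rf$, by independence and Schur's lemma.
So by~\eqref{eq.second order}, $\bbE\Delta_j(Y)$ is within the claimed error of
\begin{equation}
\label{eq.mean map}
\bbE\bigl[\sigma^2\theta\theta'K\,(G_\mob YG_\rf+G_\rf YG_\mob)\bigr].
\end{equation}
On symmetric matrices with zero diagonal, the map $Y\mapsto G_\mob YG_\rf+G_\rf YG_\mob$ is self-adjoint, takes values in $\calW$, and has trace $\Tr(G_\mob)\Tr(G_\rf)$.
This trace is $\asymp(Nw)^2$, because $G_{ii}=r_i(1-r_i/d)\asymp w$ on regular pieces and $gm\asymp N$.
The average~\eqref{eq.mean map} commutes with permutations.
It is therefore $\kappa_jY$, where $\kappa_j\asymp w^{-1}(Nw)^2/\dim\calW\asymp w$.
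\end{proof}

\subsection{Cancelling the error exactly}

\begin{theorem}
\label{thm.large N}
There is an absolute constant $C_1$ such that a real $\ECTFF(D,N,R)$ exists whenever $(D,N,R)$ is minimal, $N\geq10^7$ and $R\geq\sqrt A\,\Lambda^{C_1}$.
\end{theorem}

\begin{proof}
Let $L:=\lceil C_2\Lambda^2\rceil$, $n:=\lceil\Lambda^{C_3}\rceil$ and $J:=100nL$.
The absolute constants $C_2$, $C_3$ and $C_1$ are chosen large, in that order; the last choice ensures~\eqref{eq.w}.
We show that with positive probability there are controls that make~\eqref{eq.additive} vanish.

Our random choices can be generated from independent sources, one for each $j$, in such a way that $E_j$ and the function $\Delta_j$ depend only on sources $j-2,\dotsc,j+2$.
In particular, the pairs $(E_j,\Delta_j)$ with $j$ in one residue class modulo $5$ are independent.
Let $\varrho:=wn^{3/4}\leq e^\Lambda$, and split the initial error into
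\begin{equation*}
E^-:=\sum_{j\leq J/2}E_j,\qquad E^+:=\sum_{j>J/2}E_j.
\end{equation*}
By Lemma~\ref{lem.base} and (P5), $\bbE\norm{E^\pm}_*\leq\Lambda^{O(1)}w\sqrt J\leq\varrho/100$.

A \textit{batch} is a set of $n$ cells whose indices are multiples of $5$.
To a batch we attach the random map
\begin{equation*}
\Psi:\calW\rightarrow\calW,\qquad\Psi(Z):=Z-\sum_{j\text{ in the batch}}\Delta_j\bigl(\tfrac{1}{n\kappa_j}Z\bigr).
\end{equation*}
Thus, when we ask the batch to add $Z$ to $\Gamma$, it actually adds $Z-\Psi(Z)$.
For fixed $Z$ with $\norm{Z}_*\leq\varrho$, each control has norm $\lesssim\norm{Z}_*/(nw)\leq n^{-1/4}$.
Theorem~\ref{thm.steering}, (P5) and $D\geq n$ then give
\begin{equation}
\label{eq.golf}
\bbE\norm{\Psi(Z)}_*\leq\Lambda^{O(1)}\bigl(n^{-1/4}+\tfrac1D+n^{-1/2}\bigr)\norm{Z}_*\leq\tfrac1{100}\norm{Z}_*.
\end{equation}
Choose three lists of $L$ batches, with all batches disjoint.
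Take the first and third lists from cells $j\leq J/4$, and the second from cells $j>3J/4$.

The maps $\Psi_1,\dotsc,\Psi_L$ of the first list are independent of each other and of $E^+$.
Put $Z_0:=-E^+$ and $Z_\ell:=\Psi_\ell(Z_{\ell-1})$.
Let $\mathcal{G}_\ell$ be the event that $\norm{Z_k}_*\leq2^{-k}\varrho$ for all $k\leq\ell$.
By~\eqref{eq.golf} and induction, $\bbE[\norm{Z_\ell}_*1_{\mathcal{G}_{\ell-1}}]\leq100^{-\ell}\varrho$ for $\ell\geq1$.
By Markov's inequality, $\mathcal{G}_L$ fails with probability at most $\frac1{100}+\sum_{\ell\geq1}50^{-\ell}<\frac1{25}$.
Together these batches add $Z_0-Z_L$ to $\Gamma$, which replaces $E^+$ by $-Z_L$ in~\eqref{eq.additive}.
The second list treats $E^-$ in the same way.
With probability at least $0.9$, the remaining error $E$ thus satisfies
\begin{equation}
\label{eq.residual}
\norm{E}_*\leq2^{1-L}e^\Lambda.
\end{equation}

We remove $E$ with the first $L':=\lceil C_4\Lambda\rceil\leq L$ batches of the third list.
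Let $\Upsilon$ be the composition of their maps.
Then $\Upsilon(0)=0$, and these batches can add $Z-\Upsilon(Z)$ to $\Gamma$ for any $Z\in\calW$.
By Fatou's lemma, \eqref{eq.golf} also holds for the derivative of $\Psi$ at $0$.
By independence, $\bbE\norm{\Upsilon'(0)Z}_*\leq100^{-L'}\norm{Z}_*$ for each fixed $Z$.
The norms $\norm{\cdot}_*$ and $\norm{\cdot}_\Fro$ agree up to a factor of $N$.
Summing over an orthonormal basis of $\calW$ shows that, for a suitable absolute $C_4$, the map $\Upsilon'(0)$ has norm at most $\frac14$ on $(\calW,\norm{\cdot}_\Fro)$ with probability at least $0.9$.

By (P4), with probability at least $0.9$ every Gaussian matrix $H_0$ has $\norm{H_0}_2\leq1$.
On this event, the derivative bounds on $\chi$ and $U$ show that the first and second derivatives of every $\Delta_j$, and so of every $\Psi$, are bounded on all of $\calW$ by $e^{O(\Lambda)}$.
By the chain rule, the second derivative of $\Upsilon$ is bounded by $e^{O(\Lambda L')}$.
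When both events occur, $\Upsilon$ is therefore $\frac12$-Lipschitz on the Frobenius ball of radius $\varrho':=e^{-C_5\Lambda^2}$ about $0$.
Here $C_5$ does not depend on $C_2$ or $C_3$.

With positive probability, these two events and~\eqref{eq.residual} all hold.
If $C_2$ is large, \eqref{eq.residual} gives $\norm{E}_\Fro\leq\varrho'/2$.
Then $Z\mapsto\Upsilon(Z)-E$ is a contraction of that ball into itself.
Its fixed point satisfies $Z-\Upsilon(Z)=-E$, and the corresponding controls yield a real TFF with $\pi(\Gamma)=0$.
\end{proof}

\section{The orbits that contain a real ECTFF}

We now combine Theorems~\ref{thm.fixed N} and~\ref{thm.large N}.
The link between them and $f$ is the identity $f(D,N,R)=RD(N-K-\frac NK)$.
A minimal triple has $2\leq K\leq\frac N2$, so $K+\frac NK\leq\frac N2+2$.
Hence, for minimal triples with $N\geq5$,
\begin{equation}
\label{eq.f size}
\tfrac1{10}NRD\leq f(D,N,R)\leq NRD.
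\end{equation}

\begin{theorem}
\label{thm.main}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
There is an absolute constant $C$ such that a real $\ECTFF(D,N,R)$ exists for all positive integers $D$, $R$ and $N>1$ with $f(D,N,R)\geq N^2(\log N)^C$.
\item
For every $N\geq5$ there is a minimal triple $(D,N,R)$ with $f(D,N,R)\geq\frac14(N-4)(\sqrt N-2)^2$ for which no $\ECTFF(D,N,R)$ exists, real or complex.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), Theorem~\ref{thm.FMW} lets us assume that $N\geq5$ and that $(D,N,R)$ is minimal.
By Theorem~\ref{thm.fixed N}, only finitely many such triples with $N<10^7$ lack a real ECTFF.
Since $\log5>1$, a large $C$ excludes all of them.
Suppose $N\geq10^7$, and let $x:=R/\sqrt A=\sqrt{RD/N}$.
By~\eqref{eq.f size}, $x\geq(\log N)^{C/2}\geq16^{C/2}$.
As $D\leq Nx^2$,
\begin{equation*}
\Lambda\leq2\log N+2\log x\leq2x^{2/C}+2\log x\leq x^{1/C_1}
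\end{equation*}
when $C$ is large enough.
So Theorem~\ref{thm.large N} applies.

For (b), let $R$ be the largest integer with $4R^2<N$, and let $D:=2R$.
This triple is minimal and violates Gerzon's bound.
It has $f(D,N,R)=(N-4)R^2$, where $R\geq\frac12\sqrt N-1$.
\end{proof}

In the language of~\cite{FMW}, equichordality is thus no obstacle outside of a short list of orbits.

\begin{corollary}
\label{cor.orbits}
For each $N>1$, the triples $(D,N,R)$ for which a TFF exists but a real ECTFF does not lie in finitely many Naimark-spatial orbits.
For $N\geq5$, the number of these orbits is at most $N(\log N)^{O(1)}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.FMW}, no such triple has $f<0$.
If $f=0$, the triple is $(2R,4,R)$.
As in the proof of~\cite[Theorem~5.4]{FMW}, direct sums of a real $\ECTFF(4,4,2)$ and a real $\ECTFF(6,4,3)$ cover every $R\geq2$.
(The case $R=1$ is a true exception, by the real form of Gerzon's bound.)
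If $f>0$, then by Theorem~\ref{thm.main} and~\eqref{eq.f size}, the minimal triple of the orbit has $R_0D_0<10N(\log N)^C$.
For $M\geq 1$, at most $M(1+\log M)$ pairs of positive integers have product at most $M$.
\end{proof}

Alternatively, we can fix the Grassmannian and let $N$ vary.

\begin{corollary}
\label{cor.packing}
There is an absolute constant $C'$ such that if $D\geq3$, $R\leq\frac D2$ and
\begin{equation*}
\max\{5,\tfrac{2D}R\}\leq N\leq\frac{RD}{(\log D)^{C'}},
\end{equation*}
then every optimal chordal packing of $N$ subspaces of dimension $R$ in $\bbR^D$ attains the simplex bound~\eqref{eq.simplex}.
\end{corollary}

\begin{proof}
The triple is minimal and has $N\leq D^2$.
For large $C'$, \eqref{eq.f size} gives
\begin{equation*}
f(D,N,R)\geq\tfrac1{10}N^2(\log D)^{C'}\geq N^2(2\log D)^C\geq N^2(\log N)^C.
\end{equation*}
Now apply Theorem~\ref{thm.main}.
\end{proof}

When $R$ is proportional to $D$, this range of $N$ comes within a polylogarithmic factor of Gerzon's bound.
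Unlike the constructions from block designs and difference families, these results place no arithmetic condition on $(D,N,R)$; for instance, $D$ may be coprime to $NR$.

We have not tried to optimize $C$, and our proof gives a very large value.
Explicit constructions and the computations of~\cite{CKM} therefore remain the source of examples of practical size.
Theorem~\ref{thm.main}(a) also says nothing about equi-isoclinic subspaces, or about equiangular tight frames, for which $f(D,N,1)<\frac14N^2$.
We do not know whether its logarithmic factor can be replaced by a constant.

\begin{thebibliography}{99}

\bibitem{AS}
S.~Aida, D.~Stroock,
Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities,
Math.\ Res.\ Lett.\ 1 (1994) 75--86.

\bibitem{BFJM}
W.~J.~Brinkley, M.~Fickus, J.~Jasper, D.~G.~Mixon,
Incoherent filter banks,
arXiv:2610.05302.

\bibitem{CHRSS}
A.~R.~Calderbank, R.~H.~Hardin, E.~M.~Rains, P.~W.~Shor, N.~J.~A.~Sloane,
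A group-theoretic framework for the construction of packings in Grassmannian spaces,
J.\ Algebraic Combin.\ 9 (1999) 129--140.

\bibitem{CFHWZ}
P.~G.~Casazza, M.~Fickus, A.~Heinecke, Y.~Wang, Z.~Zhou,
Spectral tetris fusion frame constructions,
J.\ Fourier Anal.\ Appl.\ 18 (2012) 828--851.

\bibitem{CFMWZ}
P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Y.~Wang, Z.~Zhou,
Constructing tight fusion frames,
Appl.\ Comput.\ Harmon.\ Anal.\ 30 (2011) 175--187.

\bibitem{CGT}
R.~Y.~Chen, A.~Gittens, J.~A.~Tropp,
The masked sample covariance estimator: an analysis using matrix concentration inequalities,
Inf.\ Inference 1 (2012) 2--20.

\bibitem{CKM}
H.~Cohn, A.~Kumar, G.~Minton,
Optimal simplices and codes in projective spaces,
Geom.\ Topol.\ 20 (2016) 1289--1357.

\bibitem{CHS}
J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane,
Packing lines, planes, etc.: packings in Grassmannian spaces,
Exp.\ Math.\ 5 (1996) 139--159.

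\bibitem{DS}
K.~R.~Davidson, S.~J.~Szarek,
Local operator theory, random matrices and Banach spaces,
in: Handbook of the Geometry of Banach Spaces, Vol.~I, North-Holland, 2001, 317--366.

\bibitem{FI}
K.~Fallon, J.~W.~Iverson,
Conference signals: Applications, existence, and constructions,
arXiv:2610.09169.

\bibitem{FIJM1}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Harmonic Grassmannian codes,
Appl.\ Comput.\ Harmon.\ Anal.\ 65 (2023) 1--39.

\bibitem{FIJM2}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Equi-isoclinic subspaces from symmetry,
arXiv:2406.19542.

\bibitem{FMW}
M.~Fickus, B.~R.~Mayo, C.~E.~Watson,
Certifying the novelty of equichordal tight fusion frames,
arXiv:2103.03192.
See also their Naimark-spatial families of equichordal tight fusion frames, Appl.\ Comput.\ Harmon.\ Anal.\ (2025).
Theorem numbers refer to the arXiv paper.

\bibitem{Fillmore}
P.~A.~Fillmore,
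On sums of projections,
J.\ Funct.\ Anal.\ 4 (1969) 146--152.

\bibitem{Gross}
D.~Gross,
Recovering low-rank matrices from few coefficients in any basis,
IEEE Trans.\ Inform.\ Theory 57 (2011) 1548--1566.

\bibitem{HS}
A.~Hajnal, E.~Szemer\'edi,
Proof of a conjecture of P.~Erd\H{o}s,
in: Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{James}
G.~D.~James,
The Representation Theory of the Symmetric Groups,
Lecture Notes in Math.\ 682, Springer, 1978.

\bibitem{King}
E.~J.~King,
New constructions and characterizations of flat and almost flat Grassmannian fusion frames,
arXiv:1612.05784.

\bibitem{Meckes}
E.~S.~Meckes,
The Random Matrix Theory of the Classical Compact Groups,
Cambridge University Press, 2019.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, E.~Szemer\'edi,
A Dirac-type theorem for $3$-uniform hypergraphs,
Combin.\ Probab.\ Comput.\ 15 (2006) 229--251.

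\bibitem{TJ}
N.~Tomczak-Jaegermann,
The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\leq p<\infty)$,
Studia Math.\ 50 (1974) 163--182.

\bibitem{Tropp}
J.~A.~Tropp,
User-friendly tail bounds for sums of random matrices,
Found.\ Comput.\ Math.\ 12 (2012) 389--434.

\bibitem{Zauner}
G.~Zauner,
Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie,
Ph.D.\ thesis, University of Vienna, 1999.

\end{thebibliography}
\end{document}
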